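\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}_{d}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\begin{center}
{\bf\LARGE Non-optimality of Point Sequences\\[2mm] for Riesz Energy and Best-Packing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

{\em Abstract:} {\small L\'opez Garc\'ia and Saff proved that, for $s>1$, the initial sections of a sequence on a rectifiable Jordan curve cannot be asymptotically minimizing for the Riesz $s$-energy. We extend this to every dimension, with a uniform gap. If $s>d$ and $A$ is a compact $d$-rectifiable set of positive $d$-dimensional measure, then the energy of the first $N$ terms of any sequence in $A$ exceeds the minimum by a factor $1+c$ for infinitely many $N$, where $c>0$ depends only on $s$ and $d$. Moreover, asymptotic minimality can hold only along a set of indices of density zero. On the sphere $S^{d}$ we treat all $s>-2$ and show that every sequence misses the minimal energy by at least $cN^{1+s/d}$ infinitely often. In particular, the sections of a single sequence cannot solve Smale's seventh problem. A uniform gap is also obtained for best-packing in all dimensions.}

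\section{Introduction, background results and notation}

Nodes for interpolation and quadrature are often taken to be the initial sections of one infinite sequence, so that a point is never moved once it has been placed. We show that this convenience has a cost in every dimension, both for Riesz energy and for separation. We first fix the notation and recall what is known.

A \textit{configuration} is a finite indexed family of points in $\R^{p}$. Repetitions are allowed, and cardinalities, inclusions and sums take them into account. For $s>-2$ put
\[
k_{s}(x,y):=\begin{cases}\sgn(s)\,|x-y|^{-s},& s\neq0,\\ -\log|x-y|,& s=0.\end{cases}
\]
The \textit{$s$-energy} and the \textit{separation} of $X=\{x_{1},\dots,x_{N}\}$ are
\[
E_{s}(X):=\sum_{i\neq j}k_{s}(x_{i},x_{j}),\qquad \delta(X):=\min_{i\neq j}|x_{i}-x_{j}|.
\]
For a compact set $A$, let $\mathcal{E}_{s}(A,N)$ be the least $s$-energy and $\delta_{N}(A)$ the largest separation of an $N$-point configuration in $A$. The \textit{sections} of a sequence $(x_{n})_{n\geq1}$ are the configurations $\X_{N}:=\{x_{1},\dots,x_{N}\}$. The sequence is \textit{greedy} if each $x_{N+1}$ minimizes $\sum_{i\leq N}k_{s}(\cdot,x_{i})$ on $A$.

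We write $B(z,r)$ for an open Euclidean ball, $S^{d}$ for the unit sphere of $\R^{d+1}$, and $\sigma$ for its normalized surface measure. The Hausdorff measure $\Hd$ is normalized to agree with Lebesgue measure on $\R^{d}$. A set is \textit{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^{d}$. The first limit below was proved in \cite{HS,BHS}, and the second in \cite{BHS2}.

\begin{theo}\label{poppy}
Let $A\subset\R^{p}$ be compact and $d$-rectifiable, with $\Hd(A)>0$, and let $s>d$. Then
\[
\lim_{N\to\infty}\frac{\mathcal{E}_{s}(A,N)}{N^{1+s/d}}=\frac{C_{s,d}}{\Hd(A)^{s/d}},\qquad
\lim_{N\to\infty}N^{1/d}\delta_{N}(A)=C_{\infty,d}\,\Hd(A)^{1/d},
\]
where the constants $C_{s,d},C_{\infty,d}\in(0,\infty)$ do not depend on $A$ or $p$.
\end{theo}

In this setting a sequence is called \textit{asymptotically $s$-energy minimizing} if $E_{s}(\X_{N})/\mathcal{E}_{s}(A,N)\to1$. Our starting point is the following theorem of L\'opez Garc\'ia and Saff \cite{LS}.

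\begin{theo}\label{LStheo}
If $s>1$ and $\Gamma\subset\R^{p}$ is a rectifiable Jordan arc or closed Jordan curve, then no sequence in $\Gamma$ is asymptotically $s$-energy minimizing.
\end{theo}

Their proof compares the sections with $N$ and $3N/2$ points. It rests on the fact, established in \cite{MMRS}, that almost minimal configurations on a curve are almost equally spaced. No such description is available in general dimension. Even the value of $C_{s,d}$ is known only for $d=1$ \cite{MMRS}, for $d=8,24$ \cite{CKMRV}, and, by the recent preprint \cite{OAI}, for $d=2$.

Subsequent work has concentrated on greedy sequences. On $S^{1}$ their energy is now understood in great detail \cite{LW,LM,LMD}. L\'opez-Garc\'ia and Wagner \cite{LW} conjectured that, among all sequences on $S^{1}$, the greedy ones minimize the upper limit of the suitably normalized energy. On $S^{d}$, the second-order term of the greedy energy for $s<d$ is studied by Bilyk, Mastrianni, Matzke and Steinerberger \cite{BMMS} and by Bilyk, Kryvonos, Matzke and Saff \cite{BKMS}. The latter paper shows that this term has the optimal order of magnitude when $d\geq2$ and $d-2\leq s<d$. These results do not decide whether a sequence can also attain the optimal constant. To our knowledge, for $d\geq2$ this question has been open, as has the analogue of Theorem \ref{LStheo}.

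For separation, it is shown in \cite{LS} that $\liminf\delta(\X_{N})/\delta_{N}(\Gamma)<1$ on rectifiable Jordan arcs and curves. On the circle the sharp bound $1/\log4$ goes back to de Bruijn and Erd\H{o}s \cite{dBE}. Groemer \cite{Gr} obtained bounds for solid bodies in $\R^{d}$ by comparing volumes. Bounds of that type do not involve $C_{\infty,d}$, and they yield non-optimality only in low dimensions, where spheres can be packed with large density.

Section \ref{main} contains the statements of our results, and Sections \ref{proofs1}--\ref{proofs3} contain the proofs.

\section{Main results}\label{main}

\subsection{The sphere: all exponents $s>-2$}\label{sub1}

We measure the quality of an $n$-point configuration $X\subset S^{d}$ by its \textit{normalized excess}
\[
e_{s}(X):=\frac{E_{s}(X)-\mathcal{E}_{s}(S^{d},n)}{n^{1+s/d}}\in[0,\infty].
\]
For $s>d$ the denominator is the order of the minimal energy itself. For $s\leq d$ it is of lower order. The next theorem says that two nested configurations of slightly different sizes cannot both have small excess.

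\begin{theo}\label{pair}
Let $d\geq1$ and $s>-2$. There is $\epsilon_{0}=\epsilon_{0}(s,d)\in(0,1]$ with the following property. For each $\epsilon\in(0,\epsilon_{0}]$ there are $\eta>0$ and $N_{0}$, depending only on $s,d,\epsilon$, such that
\[
\max\{e_{s}(X),e_{s}(X')\}\geq\eta
\]
whenever $X\subset X'\subset S^{d}$, $N:=\card(X)\geq N_{0}$, and
\[
(1+\epsilon)N\leq\card(X')\leq(1+\epsilon_{0})N.
\]
\end{theo}

Some upper bound on $\card(X')/N$ is needed, since the $N$-th and $2N$-th roots of unity are nested minimizers on $S^{1}$.

\begin{co}\label{cosphere}
Let $d\geq1$ and $s>-2$. There is $c=c(s,d)>0$ such that every sequence on $S^{d}$ satisfies
\begin{equation}\label{eqsphere}
\limsup_{N\to\infty}\frac{E_{s}(\X_{N})-\mathcal{E}_{s}(S^{d},N)}{N^{1+s/d}}\geq c.
\end{equation}
Any infinite set of indices along which this quotient tends to $0$ has natural density zero.
\end{co}

\noindent\textbf{Remark:} For $s>0$, $s\neq d$, the order $N^{1+s/d}$ in \eqref{eqsphere} is sharp, because the quotient is bounded for greedy sequences. When $s>d$ this is proved in \cite{LS}. When $0<s<d$, put $I_{s}:=\iint k_{s}\,d\sigma\,d\sigma$. Greedy sections have energy at most $I_{s}N^{2}$ by \cite{LS}, while $\mathcal{E}_{s}(S^{d},N)\geq I_{s}N^{2}-CN^{1+s/d}$; see \cite[Section 6.4]{Book}.

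\vspace{0.2cm}

Smale's seventh problem \cite{Sm} asks for an efficient construction of $N$ points on $S^{2}$ whose logarithmic energy is within $C\log N$ of the minimum; see \cite{Ka} for recent progress. By Corollary \ref{cosphere} with $d=2$ and $s=0$, the sections of any sequence have an excess of order at least $N$ infinitely often, and we obtain the following.

\begin{co}\label{cosmale}
For any sequence on $S^{2}$ and any $C>0$, the inequality
\[
E_{0}(\X_{N})\leq\mathcal{E}_{0}(S^{2},N)+C\log N
\]
holds only for a set of integers $N$ of density zero.
\end{co}

The proof of Theorem \ref{pair} uses no information about the shape of minimizers. If $X$ and $X'$ were both almost minimal, both would be almost in equilibrium. The potential of the added points $X'\setminus X$ would then do almost no work under suitable local deformations of $X$. We construct deformations for which this work is, up to a small error, a polynomial in the Laplacian applied to that potential. The main contributions of the added points then have a common sign and cannot cancel.

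\subsection{The hypersingular case: rectifiable sets}\label{sub2}

Our principal result extends Theorem \ref{LStheo} to all dimensions.

\begin{theo}\label{rect}
Let $d\geq1$ and $s>d$. There is $c=c(s,d)>0$ such that, for every compact $d$-rectifiable set $A\subset\R^{p}$ with $\Hd(A)>0$ and every sequence in $A$,
\[
\limsup_{N\to\infty}\frac{E_{s}(\X_{N})}{\mathcal{E}_{s}(A,N)}\geq1+c.
\]
Any infinite set of indices along which this quotient tends to $1$ has natural density zero. In particular, no sequence in $A$, greedy or not, is asymptotically $s$-energy minimizing.
\end{theo}

The range $s>d$ cannot be enlarged: for $0<s\leq d$ the quotient tends to $1$ for greedy sequences on $S^{d}$ \cite{LS}. Infinite exceptional sets of indices do occur, since greedy sections on $S^{1}$ are exact minimizers when $N$ is a power of $2$ \cite{LS}.

\subsection{Best-packing}\label{sub3}

The case $s=\infty$ requires a different, combinatorial argument.

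\begin{theo}\label{pack}
For each $d\geq1$ there is $c_{d}>0$ such that, for every compact $d$-rectifiable set $A\subset\R^{p}$ with $\Hd(A)>0$ and every sequence in $A$,
\[
\liminf_{N\to\infty}\frac{\delta(\X_{N})}{\delta_{N}(A)}\leq1-c_{d}.
\]
\end{theo}

We do not determine the best constants in these results. In particular, the conjecture of \cite{LW}, which predicts the best constant in \eqref{eqsphere} for $d=1$ and $s\geq 0$, is not settled here.

\section{Proofs of results from Subsection \ref{sub1}}\label{proofs1}

In this section $c$ and $C$ denote positive constants that may change from line to line. They depend only on $s$ and $d$ unless we indicate otherwise. We often use the bounds $cr^{d}\leq\sigma(B(z,r))\leq Cr^{d}$, valid for $z\in S^{d}$ and $0<r\leq2$.

The first two lemmas give coarse information on configurations of small excess. Let $G_{t}(x,y):=e^{-t|x-y|^{2}}$, $t>0$. The form $\langle\mu,\nu\rangle_{t}:=\iint G_{t}\,d\mu\,d\nu$ is positive semidefinite on signed measures. The function $g(t):=\int G_{t}(x,y)\,d\sigma(y)$ does not depend on $x\in S^{d}$. It satisfies $g(t)\leq Ct^{-d/2}$ for $t>0$, and $g(t)\geq ct^{-d/2}$ for $t\geq1$. For $X=\{x_{1},\dots,x_{n}\}\subset S^{d}$ put
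\[
\nu_{X}:=\sum_{i}\delta_{x_{i}}-n\sigma,\qquad D_{t}(X):=\langle\nu_{X},\nu_{X}\rangle_{t},\qquad F_{t}(X):=\sum_{i\neq j}G_{t}(x_{i},x_{j}).
\]
Then
\begin{equation}\label{FD}
F_{t}(X)=D_{t}(X)+n^{2}g(t)-n.
\end{equation}
The next proof combines two standard devices: Ewald's splitting of the kernel, and comparison with points chosen from an equal-area partition, as in \cite{RSZ}.

\begin{lem}\label{apriori}
Let $X=\{x_{1},\dots,x_{n}\}\subset S^{d}$, where $n$ is large and $e_{s}(X)\leq1$.
\begin{itemize}
\item[(i)] If $s\leq d$, then $\int_{0}^{n^{2/d}}D_{t}(X)\,t^{d/2-1}\,dt\leq Cn^{2}$.
\item[(ii)] If $s>0$ and $R\geq1$, then the sum of $|x_{i}-x_{j}|^{-s}$ over the pairs $i\neq j$ with $|x_{i}-x_{j}|\leq Rn^{-1/d}$ is at most $C(R)\,n^{1+s/d}$.
\end{itemize}
\end{lem}

\begin{proof}
For $s>d$, (ii) follows from Theorem \ref{poppy}. Let $-2<s\leq d$ and $T:=n^{2/d}$. For some $c_{s}>0$,
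\[
k_{s}(x,y)=c_{s}\int_{0}^{\infty}\big(G_{t}(x,y)-q_{s}(t)\big)\,t^{s/2-1}\,dt,
\]
where $q_{s}(t)$ equals $0$, $e^{-t}$ or $1$ according as $s>0$, $s=0$ or $s<0$. For an $n$-point configuration $Z$ of finite energy, set
\[
\mathcal{J}(Z):=\int_{0}^{T}D_{t}(Z)\,t^{s/2-1}\,dt+\int_{T}^{\infty}F_{t}(Z)\,t^{s/2-1}\,dt.
\]
Both terms are nonnegative and finite; note that $D_{t}(Z)=O(t)$ as $t\to0$. By \eqref{FD},
\[
c_{s}\big(\mathcal{J}(X)-\mathcal{J}(Z)\big)=E_{s}(X)-E_{s}(Z)\leq n^{1+s/d}.
\]
We will find $Z$ with $\mathcal{J}(Z)\leq Cn^{1+s/d}$, so that $\mathcal{J}(X)\leq Cn^{1+s/d}$ as well. This gives (i), because $t^{d/2}\leq n^{1-s/d}t^{s/2}$ for $t\leq T$. It also gives (ii), because for $r\leq Rn^{-1/d}$,
\[
\int_{T}^{\infty}e^{-tr^{2}}t^{s/2-1}\,dt\geq r^{-s}\int_{R^{2}}^{\infty}e^{-u}u^{s/2-1}\,du.
\]

By \cite[Theorem 2]{GL}, for large $n$ the sphere has a partition into sets $A_{1},\dots,A_{n}$ of measure $1/n$ and diameter at most $Cn^{-1/d}$, each containing a cap of radius $cn^{-1/d}$. We take $Z=\{z_{1},\dots,z_{n}\}$ with $z_{i}\in A_{i}$. Then $\nu_{Z}=\sum_{i}\xi_{i}$, where $\xi_{i}:=\delta_{z_{i}}-n\sigma|_{A_{i}}$ has total mass zero.

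If $s<d$, choose the $z_{i}$ independently and uniformly in $A_{i}$. For $i\neq j$ the expectation of $\langle\xi_{i},\xi_{j}\rangle_{t}$ is zero. Also $\langle\xi_{i},\xi_{i}\rangle_{t}\leq Ct/T$, since $|G_{t}-1|\leq Ct/T$ on $A_{i}\times A_{i}$. Thus
\[
\mathbb{E}\,D_{t}(Z)\leq Cnt/T,\qquad \mathbb{E}\,F_{t}(Z)\leq n^{2}g(t)\leq Cn^{2}t^{-d/2}.
\]
Since $-2<s<d$, integration yields $\mathbb{E}\,\mathcal{J}(Z)\leq Cn^{1+s/d}$.

If $s=d$, let the $z_{i}$ be the centers of the inscribed caps, so that $\delta(Z)\geq cn^{-1/d}$. Then $F_{t}(Z)\leq Cne^{-ct/T}$ for $t\geq T$. The number $\langle\xi_{i},\xi_{j}\rangle_{t}$ is an average of mixed second differences of $G_{t}$, and $|\nabla_{x}\nabla_{y}G_{t}|\leq CtG_{t/2}$ in $\R^{d+1}\times\R^{d+1}$. Hence, for $t\leq T$,
\[
D_{t}(Z)\leq C\,\frac{t}{T}\sum_{i,j}e^{-t|z_{i}-z_{j}|^{2}/4}\leq Cn\Big(\frac{t}{T}\Big)^{1-d/2}.
\]
Integration gives $\mathcal{J}(Z)\leq Cn^{2}$.
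\end{proof}

In the next lemma $N:=\card(X)$, and
\[
H_{L}(Z):=\{z\in S^{d}:\dist(z,Z)\geq LN^{-1/d}\}.
\]

\begin{lem}\label{spread}
Let $\beta,\epsilon\in(0,1]$.
\begin{itemize}
\item[(i)] There are $L,\eta,N_{0}>0$, depending only on $s,d,\beta$, such that $\sigma(H_{L}(X))\leq\beta$ whenever $N\geq N_{0}$ and $e_{s}(X)\leq\eta$.
\item[(ii)] There are $L,\eta,N_{0}>0$, depending only on $s,d,\beta,\epsilon$, such that $\sigma(H_{L}(X'\setminus X))\leq\beta$ whenever $N\geq N_{0}$, $X\subset X'$, $(1+\epsilon)N\leq\card(X')\leq2N$, and $e_{s}(X),e_{s}(X')\leq\eta$.
\end{itemize}
\end{lem}

\begin{proof}
We prove both parts together. In (i) put $Y:=X$ and $\epsilon:=1$. In (ii) put $Y:=X'\setminus X$. In either case $\card(Y)\geq\epsilon N$. Let $H:=H_{L}(Y)$.

Suppose first that $s\leq d$. Take $\eta=1$ and $T:=N^{2/d}$. In (ii) we have $\nu_{Y}=\nu_{X'}-\nu_{X}$, so $D_{t}(Y)\leq2D_{t}(X)+2D_{t}(X')$. In both parts, therefore, Lemma \ref{apriori} gives $\int_{0}^{T}D_{t}(Y)\,t^{d/2-1}\,dt\leq CN^{2}$. Given $u\in(0,1)$, there is then $t\in[uT,T]$ with
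\[
D_{t}(Y)\,t^{d/2}\leq CN^{2}/\log(1/u),
\]
and $t\geq1$ if $N$ is large. For $y\in Y$,
\[
\int_{H}G_{t}(y,z)\,d\sigma(z)\leq e^{-uL^{2}/2}g(t/2)\leq Ce^{-uL^{2}/2}g(t).
\]
Together with the Cauchy--Schwarz inequality, this yields
\[
\card(Y)\,g(t)\big(\sigma(H)-Ce^{-uL^{2}/2}\big)\leq-\langle\nu_{Y},\sigma|_{H}\rangle_{t}\leq\big(D_{t}(Y)\,g(t)\big)^{1/2}.
\]
Hence $\sigma(H)\leq Ce^{-uL^{2}/2}+C\epsilon^{-1}(\log(1/u))^{-1/2}$. It suffices to take $u$ small and then $L$ large.

Now let $s>d$. Put $q:=1+s/d$, $r:=LN^{-1/d}$ and $v:=\sigma(B(z,r))$. Let $Z$ be $X$ or, in (ii), $X'$. With $n:=\card(Z)$, define
\[
f_{Z}(z):=\frac{\card(Z\cap B(z,r))}{nv},\qquad\text{so that}\quad\int f_{Z}\,d\sigma=1.
\]
The closure of $S^{d}\cap B(z,r)$ is the image of a closed ball $B\subset\R^{d}$ under the exponential map, which is $1$-Lipschitz. Here $\Hd(B)=(1+o(1))\,v\,\Hd(S^{d})$ as $N\to\infty$. Let $\tau\in(0,1)$. By Theorem \ref{poppy} for the unit ball and scaling, there is $b=b(s,d,\tau)$ such that
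\[
\mathcal{E}_{s}(B,j)\geq(1-\tau)\,C_{s,d}\,\Hd(B)^{-s/d}(j^{q}-b)\qquad\text{for all }j\geq0.
\]
A given pair of points lies in $B(z,r)$ for a set of $z$ of measure at most $v$. Consequently,
\begin{align*}
vE_{s}(Z)&\geq\int E_{s}(Z\cap B(z,r))\,d\sigma(z)\\
&\geq(1-\tau)\,C_{s,d}\,\Hd(B)^{-s/d}\Big((nv)^{q}\int f_{Z}^{q}\,d\sigma-b\Big).
\end{align*}
We also have $E_{s}(Z)\leq(1+C\eta+o(1))\,C_{s,d}\,\Hd(S^{d})^{-s/d}n^{q}$ and $nv\geq cL^{d}$. Therefore
\[
\int\big(f_{Z}^{q}-1-q(f_{Z}-1)\big)\,d\sigma\leq\frac{1+C\eta+o(1)}{1-\tau}-1+CbL^{-dq}.
\]
The right side is as small as we wish if we take $\tau$ and $\eta$ small, then $L$ large, and then $N$ large. The integrand is nonnegative, and it is at least $c(\epsilon)>0$ where $|f_{Z}-1|>\epsilon/4$. So we can arrange that
\[
\sigma\{|f_{Z}-1|>\epsilon/4\}\leq\beta/2.
\]
In (i), $f_{X}=0$ on $H$. In (ii), $f_{X}\geq(1+\epsilon)f_{X'}$ on $H$, which is impossible where both functions are within $\epsilon/4$ of $1$. In both parts $\sigma(H)\leq\beta$.
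\end{proof}

From now on it is convenient to work on the dilated sphere
\[
S:=\rho S^{d},\qquad\rho:=N^{1/d}.
\]
We keep the letter $\sigma$ for its normalized measure, so that $cr^{d}\leq N\sigma(B(z,r))\leq Cr^{d}$ for $z\in S$ and $0<r\leq2\rho$. Let $m$ be the least positive integer such that
\[
s+2m\geq d.
\]
For $z\in S$ identify $z^{\perp}$ isometrically with $\R^{d}$, and define the chart
\[
\varphi_{z}(u):=u+(1-|u|^{2}/\rho^{2})^{1/2}z,\qquad|u|\leq\rho/2.
\]
It satisfies $|u-v|\leq|\varphi_{z}(u)-\varphi_{z}(v)|\leq2|u-v|$ and $|\partial^{\alpha}\varphi_{z}|\leq C_{\alpha}\rho^{1-|\alpha|}$. Distances on $S$ are at most $2\rho$, so the chain rule gives
\begin{equation}\label{deriv}
\big|\partial_{u}^{\alpha}\partial_{v}^{\alpha'}k_{s}(\varphi_{z}(u),\varphi_{w}(v))\big|\leq C\,|\varphi_{z}(u)-\varphi_{w}(v)|^{-s-|\alpha|-|\alpha'|}
\end{equation}
for $1\leq|\alpha|+|\alpha'|\leq4m+2$, whenever the two points are distinct.

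\begin{lem}\label{operator}
There are constants $b_{\alpha},a_{1},a_{2}$, depending only on $s$ and $d$, such that the operator
\[
\mathcal{L}f(z):=\sum_{1\leq|\alpha|\leq2m}b_{\alpha}\,\rho^{|\alpha|-2m}\,\partial^{\alpha}(f\circ\varphi_{z})(0)
\]
satisfies, for distinct $y,z\in S$,
\[
\mathcal{L}[k_{s}(\cdot,y)](z)=a_{1}|z-y|^{-s-2m}+a_{2}\,\rho^{-2m}|z-y|^{-s}.
\]
If $s+2m>d$, then $a_{1}\neq0$. If $s+2m=d$, then $a_{1}=0$ and $a_{2}\neq0$.
\end{lem}

\begin{proof}
By scaling we may assume that $\rho=1$. Put $r:=|z-y|$ and $t:=z\cdot y=1-r^{2}/2$. On functions of $t$, the Laplace--Beltrami operator is $\Delta=(1-t^{2})\partial_{t}^{2}-d\,t\,\partial_{t}$. This gives the familiar formulas
\begin{align*}
\Delta r^{-a}&=a(a+2-d)\,r^{-a-2}+\tfrac{a}{2}\big(d-1-\tfrac{a}{2}\big)r^{-a},\\
\Delta(-\log r)&=(2-d)\,r^{-2}+\tfrac{d-1}{2}.
\end{align*}
Let $\lambda_{j}:=(\frac{s}{2}+j)(d-1-\frac{s}{2}-j)$ and
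\[
\mathcal{L}:=\prod_{j=0}^{m-1}(\Delta-\lambda_{j})-\prod_{j=0}^{m-1}(-\lambda_{j}).
\]
This operator has order $2m$, commutes with isometries, and annihilates constants. Hence it has the stated form. Applying the factors in the order $j=0,1,\dots,m-1$, we obtain the required identity. For $s\neq0$ the constants are
\[
a_{1}=\sgn(s)\prod_{j=0}^{m-1}(s+2j)(s+2j+2-d),\qquad a_{2}=-\sgn(s)\prod_{j=0}^{m-1}(-\lambda_{j}),
\]
and for $s=0$ they are
\[
a_{1}=(2-d)\prod_{j=1}^{m-1}2j(2j+2-d),\qquad a_{2}=\frac{d-1}{2}\prod_{j=1}^{m-1}(-\lambda_{j}).
\]
By the minimality of $m$, we have $s+2j+2-d<0$ for $0\leq j\leq m-2$. So $a_{1}=0$ exactly when $s+2m=d$. In that case $d-1-\frac{s}{2}-j\geq\frac{d}{2}$ for $j\leq m-1$, and $d\geq2$ if $s=0$. Thus $a_{2}\neq0$.
\end{proof}

The next lemma realizes $\mathcal{L}$ by moving the points of a configuration near $z$. The moments up to order $2m$ are made to vary \textit{exactly} linearly in time. This is what allows us to handle long-range kernels. Given $R\geq1$, write
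\[
V_{z}:=\varphi_{z}(\{|u|<2R\})\subset B(z,4R),\qquad [f]_{z}:=\max_{|\alpha|=2m+1}\ \sup_{|u|<2R}|\partial^{\alpha}(f\circ\varphi_{z})(u)|.
\]

\begin{lem}\label{deform}
There is $\kappa=\kappa(s,d)\in(0,1)$ such that, for all $R,M\geq1$, there are $t_{0},K>0$, depending only on $s,d,R,M$, with the following property. Let $\rho\geq8R$ and $z\in S$. Let $X\subset S$ be a configuration with $\card(X\cap V_{z})\leq M$, and suppose that
\begin{equation}\label{dense}
\varphi_{z}(B)\text{ meets }X\text{ for every open ball }B\subset\{|u|<R\}\text{ of radius }\kappa R.
\end{equation}
Then there is a smooth family of maps $\Psi_{t}:S\to S$, $|t|\leq t_{0}$, with $\Psi_{0}=\mathrm{id}$, such that:
\begin{itemize}
\item[(i)] $\Psi_{t}$ maps $V_{z}$ into itself and fixes every other point;
\item[(ii)] for $x,y\in S$, the vector $w(t):=\Psi_{t}(x)-\Psi_{t}(y)$ satisfies
\[
\tfrac12|x-y|\leq|w(t)|\leq2|x-y|,\qquad|w'(t)|+|w''(t)|\leq K|x-y|;
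\]
\item[(iii)] if $\mu_{t}:=\sum_{x\in X\cap V_{z}}(\delta_{\Psi_{t}(x)}-\delta_{x})$ and $f$ is smooth near $\overline{V_{z}}$, then
\[
\int f\,d\mu_{t}=t\,\mathcal{L}f(z)+h(t),\qquad h(0)=0,\quad|h'(t)|+|h''(t)|\leq K[f]_{z}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal{P}$ be the space of polynomials on $\R^{d}$ of degree at most $2m$ that vanish at $0$, with the norm $\|P\|:=\max_{|u|\leq R}|\nabla P(u)|$. By equivalence of norms and scaling, $\nabla P$ has Lipschitz constant at most $C_{0}\|P\|/R$ on $\{|u|\leq R\}$, where $C_{0}=C_{0}(d,m)\geq1$. Put $\kappa:=1/(4C_{0})$.

Let $W:=\varphi_{z}^{-1}(X\cap V_{z})$. By \eqref{dense}, each point of $\{|u|\leq R\}$ is within $2\kappa R$ of a point of $W\cap\{|u|<R\}$. Hence
\begin{equation}\label{norming}
\max_{u\in W,\ |u|<R}|\nabla P(u)|\geq\tfrac12\|P\|,\qquad P\in\mathcal{P}.
\end{equation}
Fix a smooth function $\chi\geq0$ that equals $1$ on $\{|u|\leq R\}$ and has compact support in $\{|u|<2R\}$. Put $\Theta_{P}(u):=u+\chi(u)\nabla P(u)$, and define $\Phi:\mathcal{P}\to\mathcal{P}^{*}$ by
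\[
\Phi(P)(Q):=\sum_{u\in W}\big(Q(\Theta_{P}(u))-Q(u)\big),\qquad Q\in\mathcal{P}.
\]
In the rest of this proof, \textit{uniform} means depending only on $s,d,R,M$.

The map $\Phi$ is polynomial, $\Phi(0)=0$, and its derivatives are uniformly bounded on the unit ball of $\mathcal{P}$. Its differential at $0$ is the symmetric form
\[
(P,Q)\mapsto\sum_{u\in W}\chi(u)\,\nabla P(u)\cdot\nabla Q(u).
\]
By \eqref{norming}, the value of this form at $(P,P)$ is at least $\|P\|^{2}/4$. By the inverse function theorem, $\Phi$ has a smooth local inverse on a ball about $0$ of uniform radius, with uniformly bounded first and second derivatives.

The functional $\ell(Q):=\sum_{\alpha}b_{\alpha}\rho^{|\alpha|-2m}\partial^{\alpha}Q(0)$ is uniformly bounded, since $\rho\geq1$. So, for a uniform $t_{0}>0$, the curve $P_{t}:=\Phi^{-1}(t\ell)$ is defined for $|t|\leq t_{0}$. It starts at $0$ and has uniformly bounded first and second derivatives.

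After decreasing $t_{0}$, the map $\chi\nabla P_{t}$ has Lipschitz constant at most $1/2$. It vanishes for $|u|\geq2R$, so $\Theta_{P_{t}}$ maps $\{|u|<2R\}$ into itself. Let $\Psi_{t}:=\varphi_{z}\circ\Theta_{P_{t}}\circ\varphi_{z}^{-1}$ on $V_{z}$, and let $\Psi_{t}$ be the identity elsewhere. This gives (i). The maps $\partial_{t}\Psi_{t}$ and $\partial_{t}^{2}\Psi_{t}$, from $S$ to $\R^{d+1}$, have uniformly bounded gradients and are thus uniformly Lipschitz. This gives the second estimate in (ii). The first follows from it after decreasing $t_{0}$ again.

For (iii), write $f\circ\varphi_{z}=f(z)+Q+\psi$, where $f(z)+Q$ is the Taylor polynomial of degree $2m$ at $0$. The contribution of $Q$ to $\int f\,d\mu_{t}$ is $\Phi(P_{t})(Q)=t\,\ell(Q)=t\,\mathcal{L}f(z)$. What remains is
\[
h(t)=\sum_{u\in W}\big(\psi(\Theta_{P_{t}}(u))-\psi(u)\big).
\]
On $\{|u|<2R\}$, the first and second derivatives of $\psi$ are bounded by a uniform multiple of $[f]_{z}$. The estimate for $h$ follows.
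\end{proof}

\noindent\textbf{Proof of Theorem \ref{pair}.} Let $Y:=X'\setminus X$ and $\theta:=\card(Y)/N\in[\epsilon,\epsilon_{0}]$. The number $\epsilon_{0}\leq1$ is chosen in Step 3. Suppose that $e_{s}(X),e_{s}(X')\leq\eta\leq1$. We derive a contradiction when $\eta$ is small and $N$ is large in terms of $s,d,\epsilon$.

Dilate both configurations to $S$. Differences of energies are multiplied by $\rho^{-s}$. Therefore
\begin{equation}\label{nogain}
\text{moving points within $S$ lowers $E_{s}(X)$ or $E_{s}(X')$ by at most $C\eta N$.}
\end{equation}

\vspace{0.1cm}

\noindent\textit{Step 1: Regular points.} Let $H:=\{w\in S:\dist(w,X)\geq\kappa R/2\}$. Suppose that \eqref{dense} fails at $z$ for some ball $B$. Then $\varphi_{z}$ maps the concentric ball of half the radius into $H\cap B(z,2R)$, so $N\sigma(H\cap B(z,2R))\geq c(\kappa R)^{d}$. On the other hand, by Fubini's theorem,
\[
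\int N\sigma(H\cap B(z,2R))\,d\sigma(z)\leq CR^{d}\sigma(H).
\]
So \eqref{dense} holds outside a set of measure at most $C\kappa^{-d}\sigma(H)$. By Lemma \ref{spread}(i) we can fix $R=R(s,d)\geq1$ so that this is at most $1/10$.

The mean over $z$ of $\sum_{x\in X'}(1+|z-x|)^{-d-1}$ is at most $C$. Put $X_{z}:=X\cap B(z,8R)$. If $s>0$, the mean of $E_{s}(X_{z})$ is at most $CR^{d}/N$ times the energy of the pairs in $X$ at distance at most $16R$. By Lemma \ref{apriori}(ii) and scaling, that energy is at most $CN$. Markov's inequality now shows that, outside a set of measure $1/10$,
\begin{equation}\label{regular}
\sum_{x\in X'}(1+|z-x|)^{-d-1}\leq C,\qquad\text{and}\qquad E_{s}(X_{z})\leq C\ \text{ if }s>0.
\end{equation}
Call $z$ \textit{regular} if \eqref{dense} and \eqref{regular} hold. At a regular point $\card(X_{z})\leq M$ for some $M=M(s,d)$. Thus Lemma \ref{deform} applies there, with $t_{0}$ and $K$ depending only on $s$ and $d$.

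\vspace{0.1cm}

\noindent\textit{Step 2: The effect of one deformation.} Let $z$ be regular, with $\dist(z,Y)\geq8R$. For $Z\in\{X,X'\}$ put $\Gamma_{Z,z}(t):=E_{s}(\Psi_{t}(Z))-E_{s}(Z)$. Only points of $X_{z}$ move, so
\begin{equation}\label{Gamma}
\Gamma_{Z,z}(t)=E_{s}(\Psi_{t}(X_{z}))-E_{s}(X_{z})+2\sum_{y\in Z\setminus X_{z}}\int k_{s}(\cdot,y)\,d\mu_{t}.
\end{equation}
By Lemma \ref{deform}(ii), a pair of distinct points $x,y\in X_{z}$ contributes at most $C|x-y|^{-s}$ to $|\Gamma_{Z,z}''|$. Coincident points, which can occur only when $s<0$, contribute nothing. The sum of these bounds is at most $C$. This follows from \eqref{regular} if $s>0$, and from $\card(X_{z})\leq M$ if $s\leq0$.

For $|y-z|\geq8R$, \eqref{deriv} gives
\[
[k_{s}(\cdot,y)]_{z}\leq C|z-y|^{-s-2m-1}\leq C|z-y|^{-d-1}.
\]
The term $t\,\mathcal{L}f(z)$ in Lemma \ref{deform}(iii) has vanishing second derivative. Using \eqref{regular} again, we conclude that
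\begin{equation}\label{second}
|\Gamma_{Z,z}''(t)|\leq C,\qquad|t|\leq t_{0}.
\end{equation}

Put $U_{a}(z):=\sum_{y\in Y}|z-y|^{-a}$. Subtract the two identities \eqref{Gamma} and apply Lemmas \ref{operator} and \ref{deform}(iii). For some $C_{1}=C_{1}(s,d)$ we obtain
\begin{equation}\label{first}
\tfrac12\big|\Gamma_{X',z}'(0)-\Gamma_{X,z}'(0)\big|\geq\big|a_{1}U_{s+2m}(z)+a_{2}\rho^{-2m}U_{s}(z)\big|-C_{1}U_{s+2m+1}(z).
\end{equation}

\vspace{0.1cm}

\noindent\textit{Step 3: The first variations differ.} We claim that there is $\gamma=\gamma(s,d,\epsilon)>0$ such that, on a set of measure at least $1/2$, the point $z$ is regular, $\dist(z,Y)\geq8R$, and the right side of \eqref{first} is at least $\gamma$.

A constant $\Lambda=\Lambda(s,d)\geq8R$ is specified below. We have
\[
\sigma\{z:\dist(z,Y)<\Lambda\}\leq C\epsilon_{0}\Lambda^{d},
\]
and we fix $\epsilon_{0}=\epsilon_{0}(s,d)$ so that this is at most $1/10$. By Lemma \ref{spread}(ii) there is $L=L(s,d,\epsilon)$ such that $\sigma\{z:\dist(z,Y)\geq L\}\leq1/10$. Hence there is a set $\Sigma$, of measure at least $6/10$, consisting of regular points with
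\[
\Lambda\leq\dist(z,Y)<L.
\]

Assume first that $s+2m>d$, and take $\Lambda\geq2C_{1}/|a_{1}|$. On $\Sigma$ we have
\[
C_{1}U_{s+2m+1}\leq\tfrac12|a_{1}|\,U_{s+2m},\qquad U_{s+2m}\geq L^{-s-2m}.
\]
Summation over dyadic annuli about each $y\in Y$ gives
\[
\int_{\Sigma}\rho^{-2m}U_{s}\,d\sigma\leq C\rho^{-2m}(\rho^{d-s}+\log\rho)\longrightarrow0,\qquad N\to\infty.
\]
Put $\gamma:=\frac14|a_{1}|L^{-s-2m}$. For large $N$ we have $|a_{2}|\rho^{-2m}U_{s}\leq\gamma$ on $\Sigma$ outside a set of measure $1/10$. The claim follows in this case.

Assume now that $s+2m=d$, so that $a_{1}=0$ and $a_{2}\neq0$. We have $\int_{\Sigma}U_{d+1}\,d\sigma\leq C\theta/\Lambda$, with $C$ independent of $\Lambda$. Thus
\[
U_{d+1}(z)\leq C_{2}\theta/\Lambda
\]
on $\Sigma$ outside a set of measure $1/20$. Next, for $0<a<1$ the mean of $\card(Y\cap B(z,a\rho))$ is at most $Ca^{d}\card(Y)$. Fix a small $a=a(d)$. Outside a set of measure $1/20$, at least half of the points of $Y$ then lie at a distance between $a\rho$ and $2\rho$ from $z$. At such points
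\[
\rho^{-2m}U_{s}(z)\geq c_{2}\,\rho^{-2m-s}\,\theta N=c_{2}\theta.
\]
The positive constants $C_{2}$ and $c_{2}$ depend only on $s$ and $d$, and not on $\Lambda$. Taking $\Lambda\geq2C_{1}C_{2}/(c_{2}|a_{2}|)$, we obtain the claim with $\gamma:=\frac12c_{2}|a_{2}|\epsilon$.

\vspace{0.1cm}

\noindent\textit{Step 4: Simultaneous deformations.} In the set found in Step 3, choose a maximal family of points with mutual distances at least $16R$. The balls of radius $16R$ about them cover that set, so there are at least $cN$ such points. By \eqref{first}, there is one configuration $Z\in\{X,X'\}$ such that at least half of them, say $z_{1},\dots,z_{n}$, satisfy $|\Gamma_{Z,z_{i}}'(0)|\geq\gamma$.

Let $0<t\leq t_{0}$, and let $t_{i}=\pm t$ have the sign opposite to that of $\Gamma_{Z,z_{i}}'(0)$. The sets $V_{z_{i}}$ are disjoint. In each of them apply the corresponding map $\Psi_{t_{i}}$, and call the associated measure $\mu^{i}$. The energy of $Z$ changes by exactly
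\begin{equation}\label{total}
\sum_{i}\Gamma_{Z,z_{i}}(t_{i})+\sum_{i\neq j}\iint k_{s}\,d\mu^{i}\,d\mu^{j}.
\end{equation}
By \eqref{second}, the first sum is at most $n(-\gamma t+Ct^{2})$.

For any $r\in[1,2\rho]$, Lemma \ref{deform}(iii) and the form of $\mathcal{L}$ imply
\[
\Big|\int f\,d\mu^{i}\Big|\leq Ct\max_{1\leq|\alpha|\leq2m+1}r^{|\alpha|-2m}\sup_{|u|<2R}|\partial^{\alpha}(f\circ\varphi_{z_{i}})(u)|.
\]
Apply this in each variable with $r=|z_{i}-z_{j}|$. Since $\dist(V_{z_{i}},V_{z_{j}})\geq r/2$, \eqref{deriv} yields
\[
\Big|\iint k_{s}\,d\mu^{i}\,d\mu^{j}\Big|\leq Ct^{2}|z_{i}-z_{j}|^{-s-4m}.
\]
The points $z_{i}$ are separated and $s+4m\geq d+2$, so the second sum in \eqref{total} is at most $Cnt^{2}$.

Thus \eqref{total} is at most $n(-\gamma t+C_{3}t^{2})$, with $C_{3}=C_{3}(s,d)$. For $t:=\min\{t_{0},\gamma/(2C_{3})\}$, the energy of $Z$ decreases by at least $c\gamma tN$. The numbers $\gamma$ and $t$ depend only on $s,d,\epsilon$, so this contradicts \eqref{nogain} when $\eta$ is small. \hfill$\Box$

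\vspace{0.2cm}

\noindent\textbf{Proof of Corollary \ref{cosphere}.} Theorem \ref{pair}, with $\epsilon=\epsilon_{0}/2$, $X=\X_{N}$ and $X'=\X_{\lfloor(1+\epsilon_{0})N\rfloor}$, gives \eqref{eqsphere}.

Suppose that $e_{s}(\X_{N})\to0$ along a set $\mathcal{N}$, and fix $\epsilon\in(0,\epsilon_{0}]$. By Theorem \ref{pair}, for large $x$ any two elements of $\mathcal{N}\cap[x,(1+\epsilon_{0})x]$ have ratio less than $1+\epsilon$. So this set has at most $2\epsilon x+1$ elements. Summing over $x=(1+\epsilon_{0})^{j}$, we see that $\mathcal{N}$ has upper density at most $4\epsilon/\epsilon_{0}$. Now let $\epsilon\to0$. \hfill$\Box$

\vspace{0.2cm}

\noindent\textbf{Proof of Corollary \ref{cosmale}.} Along the integers in question, $e_{0}(\X_{N})\leq C(\log N)/N\to0$, so Corollary \ref{cosphere} applies. \hfill$\Box$

\section{Proofs of results from Subsection \ref{sub2}}\label{proofs2}

We transfer configurations from $A$ to a sphere or a cube. The tools are two facts from geometric measure theory that were also used to prove Theorem \ref{poppy} in \cite{BHS,BHS2}. Let $A\subset\R^{p}$ be compact and $d$-rectifiable, and let $A(r)$ denote its open $r$-neighborhood in $\R^{p}$.
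\begin{itemize}
\item[(F1)] For each $\lambda>1$ there are countably many compact sets $K_{i}\subset\R^{d}$ and $\lambda$-bi-Lipschitz maps $\psi_{i}:K_{i}\to A$ whose images are disjoint and cover $\Hd$-almost all of $A$ \cite[3.2.18]{Fe}.
\item[(F2)] As $r\to0$, the Lebesgue measure of $A(r)$ is $(\Hd(A)+o(1))\,v_{p-d}\,r^{p-d}$, where $v_{k}$ is the volume of the unit ball of $\R^{k}$ and $v_{0}=1$ \cite[3.2.39]{Fe}.
\end{itemize}

\begin{lem}\label{transfer}
Let $\Omega$ be $S^{d}$ or $[0,1]^{d}$. Let $A\subset\R^{p}$ be compact and $d$-rectifiable, with $\Hd(A)=\Hd(\Omega)$. Given $a>0$ and $\tau\in(0,1)$, there is $b>0$ such that the following holds for all large $N$. If $Z\subset A$ and $\delta(Z)\geq aN^{-1/d}$, then there are $Z^{*}\subset Z$ and $f:Z^{*}\to\Omega$ such that $\card(Z\setminus Z^{*})\leq\tau N$ and
\[
|f(x)-f(y)|\geq\min\{(1-\tau)|x-y|,\ b\},\qquad x,y\in Z^{*}.
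\]
\end{lem}

\begin{proof}
By an \textit{$\ell$-cell} we mean a compact set that is the image of $[0,\ell]^{d}$ under a map that does not decrease distances. As $\ell\to0$, the set $\Omega$ contains $(1-o(1))\Hd(\Omega)\ell^{-d}$ disjoint $\ell$-cells. This is clear for the cube. For the sphere, cover all but a small part of it by finitely many disjoint small open caps. Orthogonal projection maps each cap bijectively, without increasing distances, onto a $d$-dimensional ball of almost the same measure. Fill almost all of each ball with disjoint closed cubes, and lift them.

Choose $\lambda>1$ with $\lambda^{-4}\geq1-\tau/2$. Let $\omega\in(0,\Hd(A))$ be small in terms of $a,\tau,p,d$. By (F1), the union $G$ of finitely many of the sets $\psi_{i}(K_{i})$ satisfies $\Hd(A\setminus G)<\omega$. The corresponding $K_{i}$ have total measure at most $\lambda^{d}\Hd(A)$. Cut each of them by a grid of half-open cubes of side $h$. Since they are compact, for small $h$ there are at most $\lambda^{2d}\Hd(A)h^{-d}$ nonempty pieces.

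For small $h$, the set $\Omega$ contains at least this many disjoint $(\lambda^{-3}h)$-cells. Fix such an $h$, shrink each piece by the factor $\lambda^{-3}$, and send it into a cell of its own. Composing with the maps $\psi_{i}^{-1}$, we obtain $f_{0}:G\to\Omega$ with
\[
|f_{0}(x)-f_{0}(y)|\geq\min\{\lambda^{-4}|x-y|,\ b\},
\]
where $b>0$ is a lower bound for the distances between the cells.

Put $r:=\tau aN^{-1/d}/8$ and $Z^{*}:=\{x\in Z:\dist(x,G)\leq2r\}$. The balls $B(x,r)$, $x\in Z\setminus Z^{*}$, are disjoint and lie in $A(r)\setminus G(r)$. By (F2), applied to $A$ and to $G$, this set has volume at most $2\omega v_{p-d}r^{p-d}$ for large $N$. Hence
\[
\card(Z\setminus Z^{*})\leq\frac{2\omega v_{p-d}}{v_{p}}\Big(\frac{8}{\tau a}\Big)^{d}N\leq\tau N,
\]
by the choice of $\omega$. For $x\in Z^{*}$ let $\pi(x)$ be a nearest point of $G$. For distinct $x,y\in Z^{*}$,
\[
|\pi(x)-\pi(y)|\geq|x-y|-4r\geq(1-\tau/2)|x-y|.
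\]
So $f:=f_{0}\circ\pi$ has the required property.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rect}.} After a dilation, $\Hd(A)=\Hd(S^{d})$. Let $\epsilon_{0}$ be as in Theorem \ref{pair}, and let $0<\epsilon\leq\epsilon_{0}/2$. We claim that there is $\tau=\tau(s,d,\epsilon)\in(0,1)$ such that, for large $N$, there is no pair $X\subset X'\subset A$ with
\[
\card(X)=N,\qquad(1+\epsilon)N\leq\card(X')\leq(1+\epsilon_{0}/2)N,
\]
in which each energy is at most $1+\tau$ times the corresponding minimum. Here the threshold for $N$ may depend on $A$, but $\tau$ does not. Both assertions of the theorem follow from this claim exactly as in the proof of Corollary \ref{cosphere}.

Suppose that such pairs exist for arbitrarily large $N$. By Theorem \ref{poppy}, $E_{s}(X')\leq CN^{1+s/d}$ with $C=C(s,d)$. So at most $Ca^{s}N$ points of $X'$ have another point of $X'$ at distance less than $aN^{-1/d}$. Choose $a$ with $Ca^{s}=\tau$, and discard these points.

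Apply Lemma \ref{transfer}, with $\Omega=S^{d}$, to what remains of $X'$. Let $\widetilde{X}\subset\widetilde{X}'\subset S^{d}$ be the images under $f$ of the surviving points of $X$ and $X'$. Each configuration has lost at most $2\tau N$ points. If $\tau$ is small in terms of $\epsilon$, then
\[
1+\epsilon/2\leq\card(\widetilde{X}')/\card(\widetilde{X})\leq1+\epsilon_{0}.
\]
Moreover,
\[
E_{s}(\widetilde{X})\leq(1-\tau)^{-s}E_{s}(X)+4b^{-s}N^{2},
\]
and the same holds for $\widetilde{X}'$ and $X'$. Since $s>d$, the last term is $o(N^{1+s/d})$. By Theorem \ref{poppy}, the minimal energies of $A$ and $S^{d}$ have the same leading term. Hence, for $\tau\leq1/4$,
\[
\max\{e_{s}(\widetilde{X}),e_{s}(\widetilde{X}')\}\leq C(s,d)\,\tau+o(1),\qquad N\to\infty.
\]
If $\tau$ is small in terms of $s,d,\epsilon$, this contradicts Theorem \ref{pair} with $\epsilon/2$ in place of $\epsilon$. \hfill$\Box$

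\section{Proofs of results from Subsection \ref{sub3}}\label{proofs3}

A densest packing cannot admit, with positive frequency, local replacements that increase the number of balls. This idea is familiar from the theory of completely saturated packings \cite{FKK,Bo}. We show that a long enough nested chain of packings always admits such replacements.

Fix an integer $J=J(d)\geq2$ with $2^{J-1}>(8J+1)^{d}$, and put
\[
r_{0}:=1,\qquad r_{j}:=1+(4J)^{j-J},\quad1\leq j\leq J.
\]
Thus $1<r_{1}<\dots<r_{J}=2$. We use the elementary fact that a ball of radius $r$ in $\R^{d}$ contains at most $(2r+1)^{d}$ points with mutual distances at least $1$.

\begin{lem}\label{surgery}
Let $Z_{0}\supset Z_{1}\supset\dots\supset Z_{J}$ be finite subsets of $\R^{d}$ with $\delta(Z_{j})\geq r_{j}$, and let $y\in Z_{0}\setminus Z_{1}$. Then there are $j\in\{1,\dots,J-1\}$ and a set $\widetilde{Z}$ such that
\[
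\delta(\widetilde{Z})\geq r_{j},\qquad\card(\widetilde{Z})>\card(Z_{j}).
\]
The set $\widetilde{Z}$ coincides with $Z_{j}$ outside $B(y,4J)$, and each of its points is within distance $1$ of $Z_{0}$.
\end{lem}

\begin{proof}
Let $n_{j}:=\card\big((Z_{0}\setminus Z_{j})\cap B(y,4j)\big)$. Then $n_{1}\geq1$ and $n_{J}\leq(8J+1)^{d}<2^{J-1}$. Hence $n_{j+1}<2n_{j}$ for some $j\in\{1,\dots,J-1\}$. Put
\[
P:=(Z_{0}\setminus Z_{j})\cap B(y,4j),\qquad D:=(Z_{j}\setminus Z_{j+1})\cap B(y,4j+4).
\]
These sets are disjoint, and all their points are counted by $n_{j+1}$. Therefore
\[
\card(D)\leq n_{j+1}-n_{j}<n_{j}=\card(P).
\]

To obtain $\widetilde{Z}$, start from $(Z_{j}\setminus D)\cup P$ and move each of its points $x\in B(y,4j+2)$ to $y+r_{j}(x-y)$. Every displacement is at most
\[
(4J-2)(r_{j}-1)\leq r_{j+1}-r_{j}\leq1.
\]
In particular, all changes take place in $B(y,4J)$. It remains to check the separation.

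Two unmoved points belong to $Z_{j}$, so their distance is at least $r_{j}$. Two moved points were at distance at least $1$, and this distance has been multiplied by $r_{j}$. Finally, let $x$ be moved and $x'$ unmoved. If $x\in P$ or $x'\notin B(y,4j+4)$, then originally $|x-x'|\geq2\geq r_{j+1}$. Otherwise both points lie in $(Z_{j}\setminus D)\cap B(y,4j+4)\subset Z_{j+1}$, and again $|x-x'|\geq r_{j+1}$. After the displacement, their distance is at least $r_{j}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{pack}.} We may assume that $\Hd(A)=1$. Let $\tau\in(0,1-r_{1}^{-d})$, and suppose that
\[
\liminf_{N\to\infty}\delta(\X_{N})/\delta_{N}(A)>1-\tau.
\]
Put $N_{j}:=\lfloor r_{j}^{-d}N\rfloor$ for $0\leq j\leq J$. By Theorem \ref{poppy}, for large $N$,
\[
\delta(\X_{N_{j}})\geq(1-\tau)\,C_{\infty,d}\,r_{j}\,N^{-1/d}.
\]
Apply Lemma \ref{transfer} to $Z=\X_{N}$ with $\Omega=[0,1]^{d}$, and set
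\[
\ell:=\frac{N^{1/d}}{(1-\tau)^{2}C_{\infty,d}},\qquad Z_{j}:=\ell\,f(\X_{N_{j}}\cap Z^{*})\subset[0,\ell]^{d}.
\]
For large $N$ we have $\ell b\geq2$. The sets $Z_{j}$ are then nested, $\delta(Z_{j})\geq r_{j}$, and
\[
N_{j}-\tau N\leq\card(Z_{j})\leq N_{j}.
\]

In particular, $Z_{0}\setminus Z_{1}$ has at least $(1-r_{1}^{-d}-\tau)N$ points. A maximal subset with mutual distances at least $8J+2$ contains at least the fraction $(16J+5)^{-d}$ of them. For at least the fraction $1/J$ of the points $y$ in this subset, Lemma \ref{surgery} produces the same index $j$.

The corresponding balls $B(y,4J)$ are at mutual distance at least $2\geq r_{j}$, so all these replacements can be made in $Z_{j}$ at once. We obtain a subset of $[-1,\ell+1]^{d}$ with separation at least $r_{j}$ and with at least
\[
N_{j}-\tau N+\frac{1-r_{1}^{-d}-\tau}{J(16J+5)^{d}}\,N
\]
points. By Theorem \ref{poppy} for the cube, such a set has at most
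\[
(1+o(1))\big(C_{\infty,d}\,\ell/r_{j}\big)^{d}=(1+o(1))(1-\tau)^{-2d}r_{j}^{-d}N
\]
points. Dividing by $N$, letting $N\to\infty$, and using $r_{j}\geq1$, we find
\[
\frac{1-r_{1}^{-d}-\tau}{J(16J+5)^{d}}\leq\tau+(1-\tau)^{-2d}-1.
\]
This inequality involves only $d$ and $\tau$, and it is false for all sufficiently small $\tau>0$. Any such $\tau$ may be taken as $c_{d}$. \hfill$\Box$

\end{document}
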